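\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cd}{\,\mathrm d}
\newcommand{\entropy}{\mathcal E}
\newcommand{\production}{D\mathcal E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Entropy production for Fokker-Planck equations with reaction]{A short
proof of the entropy-entropy production inequality for nonlinear Fokker-Planck
equations with reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a class of nonlinear Fokker-Planck equations with reaction, Kondratyev and
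Vorotnikov showed that the entropy production dominates the relative entropy
as long as the mass stays away from zero, and deduced exponential convergence
to equilibrium. We give a short direct proof of these results and of the
general dissipation inequality behind them. We apply the $L^1$ Poincar\'e
inequality once, to a cut-off function, and the remaining estimates are
pointwise. The argument covers nonsmooth densities without approximation,
removes a hypothesis on the nonlinearity at large densities, and gives the
optimal dependence of the constant on small mass.
\end{abstract}

\maketitle

\noindent\textbf{MSC [2020] 26D10, 35B40, 35Q84}

\section{Introduction}

\subsection{Setting}

Let $\Omega\subset\mathbb R^d$ be a bounded connected Lipschitz domain.
Kondratyev and Vorotnikov~\cite{KV} studied the long-time behaviour of
nonnegative solutions of
\begin{equation}
\label{eq:pde}
\partial_t u=-\Div(u\nabla f)+fu \ \text{ in }\Omega,
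\qquad
u\frac{\partial f}{\partial\nu}=0 \ \text{ on }\partial\Omega,
\qquad
u|_{t=0}=u^0,
\end{equation}
where $f=f(x,u(x,t))$. From their standing assumptions we keep the following:
\begin{gather}
f\in C^2(\overline\Omega\times(0,\infty)),\qquad
f_u<0\ \text{ on }\overline\Omega\times(0,\infty),
\label{eq:f1}\\
\lim_{s\to\infty}f(x,s)<0<\lim_{s\to+0}f(x,s)\qquad(x\in\overline\Omega),
\label{eq:f2}\\
|f(x,s)|+s|f_u(x,s)|+s|f_{xu}(x,s)|\le h(s)
\quad\text{for a.~a.\ }s>0,\qquad h\in L^1_{\mathrm{loc}}[0,\infty).
\label{eq:f3}
\end{gather}
The limits in~\eqref{eq:f2} may be infinite. The equation $f(x,m(x))=0$
determines a positive function $m\in C(\overline\Omega)$, the equilibrium
of~\eqref{eq:pde}.

Once a function $u$ on $\Omega$ is given, we abbreviate $f(x,u(x))$ to $f$, and
likewise for other functions of $(x,s)$. The symbol $\nabla$ denotes the full
gradient of such a composition, whereas subscripts denote partial derivatives.
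We write $[u>a]$ for $\{x\in\Omega\colon u(x)>a\}$, and so on.

\subsection{Entropy and entropy production}

For $s\ge0$ put
\[
E(x,s)=-\int_{m(x)}^s f(x,\xi)\cd\xi,
\qquad
\Phi(x,s)=-\int_0^s\xi f_u(x,\xi)\cd\xi .
\]
Both functions are nonnegative and continuous, and $\Phi$ is strictly
increasing in~$s$. By~\eqref{eq:f3}, both $\Phi(x,s)$ and $|\Phi_x(x,s)|$ are at
most $\int_0^s h$.

Call $u\in L^1(\Omega)$ \emph{admissible} if $u\ge0$ and
$\Phi(\cdot,u(\cdot))\in W^{1,1}_{\mathrm{loc}}(\Omega)$. As in~\cite{KV}, its
\emph{entropy} and \emph{entropy production} are
\begin{equation}
\label{eq:defs}
\entropy(u)=\int_\Omega E\cd x,
\qquad
\production(u)=\int_{[u>0]}\Big(uf^2+\frac{|J|^2}{u}\Big)\cd x,
\qquad
J=-\nabla\Phi+\Phi_x+uf_x .
\end{equation}
If $u$ is smooth and positive, then $J=u\nabla f$ and
$\production(u)=\int_\Omega u(f^2+|\nabla f|^2)\cd x$.

\begin{theorem}[Entropy-entropy production inequality]
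\label{th:eep}
Assume \eqref{eq:f1}--\eqref{eq:f3}. There is a constant $C_0=C_0(\Omega,f)$
such that every admissible $u\not\equiv0$ satisfies
\begin{equation}
\label{eq:eep}
\entropy(u)\le C_0\Big(1+\frac1{\|u\|_{L^1(\Omega)}}\Big)\production(u).
\end{equation}
\end{theorem}

This contains \cite[Theorem~1.8]{KV}, which asserts that
$\entropy\le C_U\production$ on any set $U$ of bounded nonnegative functions
with $\Phi\in H^1(\Omega)$ and $\inf_U\|u\|_{L^1}>0$. It is also assumed there
that either $f_x=0$ for large $u$ or $f\to-\infty$ as $u\to\infty$. We do not
need this.

A weak solution of~\eqref{eq:pde} in the sense of \cite[Definition~1.7]{KV} is
bounded on $\Omega\times(0,T)$ and has $\Phi\in L^2(0,T;H^1(\Omega))$ for
every~$T$. We use no other part of that definition. The next statement contains
\cite[Theorem~1.13]{KV}.

\begin{theorem}[Convergence to equilibrium]
\label{th:conv}
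Assume \eqref{eq:f1}--\eqref{eq:f3}. Let $0\le u^0\in L^\infty(\Omega)$,
$u^0\not\equiv0$, and put $\mu=\|\min(u^0,m)\|_{L^1(\Omega)}$. Let $u\ge0$ be a
weak solution of~\eqref{eq:pde} such that
\begin{gather}
\int_0^\infty\chi'(t)\,\entropy(u(t))\cd t\ge
\int_0^\infty\chi(t)\,\production(u(t))\cd t
\qquad(0\le\chi\in C_c^\infty(0,\infty)),
\label{eq:edi}\\
\esssup_{t>0}\entropy(u(t))\le\entropy(u^0),
\qquad
\|u(t)\|_{L^1(\Omega)}\ge\mu\quad\text{for a.~a.\ }t>0.
\label{eq:bounds}
\end{gather}
Then
\[
\entropy(u(t))\le\entropy(u^0)\,\mathrm e^{-\gamma t}
\quad\text{for a.~a.\ }t>0,
\qquad\text{where }\ \gamma=\frac{\mu}{C_0(1+\mu)} .
\]
In particular, one rate serves all data for which $\mu$ exceeds a given
positive number.
\end{theorem}

\begin{remark}
The dependence on small mass cannot be improved in general. Let $f=1-u$ and
$u\equiv s\in(0,1)$. Then
$\entropy(u)/\production(u)=1/(2s)=|\Omega|/(2\|u\|_{L^1})$. For the spatially
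constant solution issuing from $s$, this also forces $\gamma\le2\mu/|\Omega|$.
\end{remark}

\begin{remark}
Solutions satisfying \eqref{eq:edi} and \eqref{eq:bounds} are constructed,
under further assumptions on~$f$, in \cite[Theorem~1.9]{KV}. That existence
theorem is a separate result, which we neither reprove nor use.
\end{remark}

In~\cite{KV}, the counterparts of Theorems~\ref{th:eep} and~\ref{th:conv} rest
on a general functional inequality. We prove that inequality, in the strongest
form stated there, in Section~\ref{s:general}. Theorems~\ref{th:eep}
and~\ref{th:conv} are proved in Section~\ref{s:tech}.

\subsection{Motivation and background}

Equation~\eqref{eq:pde} arises in statistical mechanics~\cite{F04} and in
models of fitness-driven dispersal~\cite{C05}. Formally, it is the gradient
flow of~$\entropy$ for the Hellinger-Kantorovich distance~\cite{KMV16,KV}.
Neither part of the production controls the entropy by itself. The reaction
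term vanishes when $u$ equals $m$ on a part of $\Omega$ and $0$ on the rest,
and the gradient term vanishes whenever $f$ is constant.

The logistic case $f=m-u$ was treated by Kondratyev, Monsaingeon and
Vorotnikov~\cite{KMV16} through a generalized Beckner inequality. For systems,
the same authors~\cite{KMV17} argued by contradiction, estimating the
perimeters of level sets along a violating sequence. The proof in~\cite{KV}
follows this second route. It distinguishes three possible limits of the
measure of the set where $u_n$ is small, and then reaches nonsmooth densities
by inverting $\Phi$ and mollifying.

The simplest earlier argument we know is the direct one of Kondratyev and
Vorotnikov~\cite{KV20}. It allows more general Lyapunov functionals, but
requires $f$ to be a function of $u/m$ and the entropy to be bounded. It too
relies on perimeter estimates and on approximation, and in addition on uniform
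integrability. For the Boltzmann entropy, Mielke and Zhu~\cite{MZ} obtained
exponential decay from a logarithmic Sobolev inequality by separating shape
from mass.

We take from~\cite{KV} the division of $\Omega$ into a near-vacuum region, a
near-equilibrium region and a layer between them. That the gradient term is
needed only in such a layer is explicit in~\cite{KV20}. Truncating between two
levels and applying the Poincar\'e inequality is De Giorgi's
device~\cite{DG57}. Bounding a gradient by a potential term plus a gradient
term is familiar from Modica and Mortola~\cite{MM77}. Our contribution is to
notice that these devices reduce the whole problem to three pointwise
inequalities, each linear in the production density, and that for nonsmooth $u$
one should truncate $\Phi$ rather than~$f$.

\section{Generalized dissipation inequalities}
\label{s:general}

\subsection{Setting}

In this section $\Omega$ is any bounded open set for which the Poincar\'e
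inequality
\begin{equation}
\label{eq:P}
\int_\Omega|w-\bar w|\cd x\le C_P\int_\Omega|\nabla w|\cd x
\qquad(w\in W^{1,1}(\Omega),\ 0\le w\le1)
\end{equation}
holds, $\bar w$ being the mean of $w$ over $\Omega$. Connected Lipschitz
domains have this property. So do all domains admitting the relative
isoperimetric inequality, which is the hypothesis of~\cite{KV}; see
Remark~\ref{rem:iso}. The functions $E$ and $f$ below need not be those of the
introduction.

\begin{theorem}
\label{th:general}
Let $p\ge1$ and let $I$ be an interval. Let $\mathcal X$ be a family of
quadruples $(E,g,f,v)$, where $E,g,v\in C(\Omega\times I)$ are nonnegative and
$f\in C^1(\Omega\times I)$. Suppose that
\begin{gather}
\lim_{\varepsilon\to+0}\ \sup_{v\le\varepsilon}E<\infty,
\label{eq:H1}\\
\inf_{v>\varepsilon,\ E\ne0}\frac gE>0\qquad\text{for every }\varepsilon>0,
\label{eq:H2}\\
\lim_{\varepsilon\to+0}\ \inf_{v\le\varepsilon}f>
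\lim_{\varepsilon\to+0}\ \sup_{E\le\varepsilon}f,
\label{eq:H3}
\end{gather}
where the suprema and infima range over both $\mathcal X$ and $\Omega\times I$.
Let $U\subset C^1(\Omega;I)$, and suppose that there are no sequences
$(E_n,g_n,f_n,v_n)\in\mathcal X$ and $u_n\in U$ for which $E_n(\cdot,u_n)$ is
bounded in $L^1(\Omega)$ and $v_n(\cdot,u_n)\to0$ in measure. Then there is a
constant $C$ such that
\begin{equation}
\label{eq:general}
\int_\Omega E\cd x\le C\int_\Omega\big(g+v|\nabla f|^p\big)\cd x
\qquad\big((E,g,f,v)\in\mathcal X,\ u\in U\big).
\end{equation}
\end{theorem}

This is \cite[Theorem~2.8]{KV}. The case of a single quadruple with
$I=(0,\infty)$ and $v(x,s)=s$ is \cite[Theorem~2.1]{KV}.

\begin{remark}
\label{rem:iso}
The relative isoperimetric inequality states that
$P(S;\Omega)\ge c_\Omega|S|^{(d-1)/d}$ whenever $0<|S|\le|\Omega|/2$, where
$P(S;\Omega)$ is the perimeter of $S$ in~$\Omega$. We recall why it
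implies~\eqref{eq:P}. Write $w=\int_0^1\one_{S_t}\cd t$ with $S_t=[w>t]$. Then
\[
\int_\Omega|w-\bar w|\cd x
\le\int_0^1\frac{2|S_t|\,|\Omega\setminus S_t|}{|\Omega|}\cd t
\le\frac{2|\Omega|^{1/d}}{c_\Omega}\int_0^1P(S_t;\Omega)\cd t ,
\]
and the last integral equals $\int_\Omega|\nabla w|\cd x$ by the coarea formula
\cite[Theorem~3.40]{AFP}.
\end{remark}

\subsection{Strategy of the proof of Theorem~\ref{th:general}}

The term $g$ controls $E$ except near the vacuum, where $E$ is merely bounded.
We therefore need to estimate the integral of a cut-off $w$ which equals $1$
near the vacuum and $0$ near the equilibrium. In the layer where $w$ varies,
both $g$ and $v$ are bounded below, so the production density dominates
$|\nabla w|$. The Poincar\'e inequality then controls $\int_\Omega w$, provided
that $w$ vanishes on a large enough set. Finally, any part of $\Omega$ away
from the vacuum either lies in $[w=0]$ or is paid for by~$g$.

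These three observations are the three hypotheses of Lemma~\ref{lem:key} below.

\subsection{Proof of Theorem~\ref{th:general}}

\begin{lemma}
\label{lem:key}
Let $e,q,\rho\ge0$ be measurable functions on $\Omega$ with
$0<\int_\Omega\rho\cd x<\infty$, and let $w\in W^{1,1}_{\mathrm{loc}}(\Omega)$,
$0\le w\le1$. Suppose that for some $K>0$ we have, almost everywhere,
\[
\textup{(a)}\ \ e\le K(w+q),\qquad
\textup{(b)}\ \ |\nabla w|\le Kq,\qquad
\textup{(c)}\ \ \rho\le K\big(\one_{[w=0]}+q\big).
\]
Then
\[
\int_\Omega e\cd x\le
K\bigg(1+\frac{K(KC_P+1)|\Omega|}{\int_\Omega\rho\cd x}\bigg)
\int_\Omega q\cd x .
\]
\end{lemma}

\begin{proof}
We may assume that $Q=\int_\Omega q\cd x$ is finite. Then
$w\in W^{1,1}(\Omega)$ by~(b), and~\eqref{eq:P} gives
\[
\bar w\,\big|[w=0]\big|\le\int_\Omega|w-\bar w|\cd x\le KC_PQ .
\]
Integrating (c) and multiplying by $\bar w\le1$, we get
$\bar w\int_\Omega\rho\cd x\le K(KC_P+1)Q$. Insert this into
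$\int_\Omega e\cd x\le K(|\Omega|\bar w+Q)$, which is the integral of~(a).
\end{proof}

Our cut-offs are built from $T(r)=\min(\max(r,0),1)$. If
$\phi\in W^{1,1}_{\mathrm{loc}}(\Omega)$, then
$T(\phi)\in W^{1,1}_{\mathrm{loc}}(\Omega)$ and
$\nabla T(\phi)=\one_{[0<\phi<1]}\nabla\phi$ almost everywhere
\cite[Theorem~7.8]{GT}.

\begin{proof}[Proof of Theorem~\ref{th:general}]
Fix $A>0$ greater than the limit in~\eqref{eq:H1}, and real numbers
$\alpha<\beta$ strictly between the two limits in~\eqref{eq:H3}. If
$\varepsilon>0$ is small enough, then for all quadruples in $\mathcal X$ and
all $u\in U$,
\begin{gather}
E\le A\ \text{ and }\ f\ge\beta\ \text{ on }[v\le\varepsilon],
\qquad
f\le\alpha\ \text{ on }[E\le\varepsilon],
\label{eq:levels}\\
\int_\Omega E\cd x\le2A|\Omega|\ \Longrightarrow\
\big|[v>\varepsilon]\big|\ge\varepsilon .
\label{eq:nonvac}
\end{gather}
Indeed, a failure of~\eqref{eq:nonvac} along $\varepsilon_n\to0$ would produce
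the sequences excluded by the hypothesis on~$U$. Fix such an $\varepsilon$.
By~\eqref{eq:H2}, there is $N>0$ such that $E\le Ng$ wherever $v>\varepsilon$.
Put
\[
w=T\Big(\frac{f-\alpha}{\beta-\alpha}\Big),\qquad
q=g+v|\nabla f|^p,\qquad
\rho=\one_{[v>\varepsilon]} .
\]
We check the hypotheses of Lemma~\ref{lem:key} with $e=E$.

Since $w=1$ on $[v\le\varepsilon]$, we have
\begin{equation}
\label{eq:a}
E\le Aw+Ng ,
\end{equation}
which gives~(a). On $[v>\varepsilon]\cap[w>0]$ we have $f>\alpha$, hence
$E>\varepsilon$, and hence $1\le Ng/\varepsilon$. This gives~(c). The layer
$[0<w<1]$ lies in the same set, so almost everywhere on it
\[
(\beta-\alpha)|\nabla w|=|\nabla f|\le1+|\nabla f|^p
\le\frac{Ng+v|\nabla f|^p}{\varepsilon}.
\]
As $\nabla w=0$ almost everywhere off the layer, (b) holds as well. The
resulting constant $K$ depends only on $A$, $N$, $\varepsilon$ and
$\beta-\alpha$.

If $\int_\Omega E\cd x\le2A|\Omega|$, then $\int_\Omega\rho\cd x\ge\varepsilon$
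by~\eqref{eq:nonvac}, and the lemma yields~\eqref{eq:general}. Otherwise,
integrating~\eqref{eq:a} gives
$2A|\Omega|<\int_\Omega E\cd x\le A|\Omega|+N\int_\Omega g\cd x$, whence
$\int_\Omega E\cd x\le2N\int_\Omega g\cd x$.
\end{proof}

\subsection{Generalisations and specialisations}

The smoothness assumptions were used only to ensure that the compositions with
$u$ are measurable and that $f(\cdot,u)\in W^{1,1}_{\mathrm{loc}}(\Omega)$.
Theorem~\ref{th:general} thus holds under these weaker conditions, with no
density argument. The proof also applies on the flat torus, where~\eqref{eq:P}
holds.

Two further variants appear in \cite[Section~2.4]{KV}. In the first, $v(x,s)=s$
and $u\in C^1(\Omega)$ may vanish, the bound~\eqref{eq:H1} includes $s=0$, and
the right-hand side of~\eqref{eq:general} is integrated over $[u>0]$. To cover
it, set $w=1$ and $q=0$ on $[u=0]$. Then $w=1$ on the open set
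$[u<\varepsilon]$, so $w$ is still locally Lipschitz, and (a)--(c) hold as
before.

In the second \cite[Theorem~2.9]{KV}, $E$, $f$ and $m$ are related as in the
introduction, but one assumes only that $f\in C^1(\overline\Omega\times(0,\infty))$,
$f_u<0$, $E\in C(\overline\Omega\times[0,\infty))$ and
$0<m\in C(\overline\Omega)$. One takes $p=2$, $v=s^2/\max(s,\tau)$ with
$0<\tau<\min m$, and $g=vf^2$. Here~\eqref{eq:H1} follows from continuity,
and~\eqref{eq:H2} from Lemma~\ref{lem:pointwise} below, whose proof uses only
these assumptions. The left-hand side of~\eqref{eq:H3} is at least
$\min f(\cdot,\tau)>0$. Its right-hand side is zero, because $E(x,s)\to0$
forces $s-m(x)\to0$ uniformly in $x$, by compactness and the strict convexity
of $E(x,\cdot)$. So Theorem~\ref{th:general} applies.

\section{Technicalities}
\label{s:tech}

\subsection{A pointwise estimate}

We return to the notation of the introduction. Put
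\[
\sigma=\tfrac12\min_{\overline\Omega}m,\qquad
M=2\max_{\overline\Omega}m,\qquad
c=\min_{x\in\overline\Omega}\min\big(f(x,\sigma),-f(x,M)\big)>0 .
\]
Since $f$ decreases in its second argument,
\begin{equation}
\label{eq:c}
|f(x,s)|\ge c\qquad\text{if }0<s\le\sigma\text{ or }s\ge M .
\end{equation}

\begin{lemma}
\label{lem:pointwise}
For every $\varepsilon\in(0,\sigma)$ there is $N>0$ such that
$E(x,s)\le Nsf(x,s)^2$ for all $x\in\overline\Omega$ and $s\ge\varepsilon$.
\end{lemma}

\begin{proof}
By the monotonicity of $f$, we have $E(x,s)\le|s-m(x)|\,|f(x,s)|$. It therefore
suffices to prove that $|s-m|\le Ns|f|$. If $s\ge M$, then
$|s-m|\le s\le s|f|/c$. If $\varepsilon\le s\le M$, the mean value theorem gives
$|s-m|\le|f|/\ell\le s|f|/(\ell\varepsilon)$, where $\ell>0$ is the minimum of
$-f_u$ on $\overline\Omega\times[\varepsilon,M]$.
\end{proof}

\subsection{Nonsmooth densities}

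Admissibility is a condition on $\Phi$, so we build the cut-off from $\Phi$ and
apply Lemma~\ref{lem:key} directly.

\begin{proof}[Proof of Theorem~\ref{th:eep}]
Let $\kappa=\frac12\min_{\overline\Omega}\Phi(\cdot,\sigma)>0$, and choose
$\varepsilon\in(0,\sigma)$ with $\int_0^\varepsilon h\le\kappa$. Given an
admissible $u\not\equiv0$, put
\[
w=T\Big(2-\frac\Phi\kappa\Big),\qquad
q=\one_{[u>0]}\Big(uf^2+\frac{|J|^2}u\Big),\qquad
\rho=u,\qquad e=E .
\]
Then $w\in W^{1,1}_{\mathrm{loc}}(\Omega)$. We have $w=1$ on
$[u\le\varepsilon]$, where $\Phi\le\kappa$, and $w=0$ on $[u\ge\sigma]$, where
$\Phi\ge2\kappa$. Moreover, \eqref{eq:c} shows that
\begin{equation}
\label{eq:uq}
u\le c^{-2}q\qquad\text{outside }[\sigma<u<M].
\end{equation}

(a) On $[u\le\varepsilon]$ we have $E\le A:=\int_0^Mh$. Together with
Lemma~\ref{lem:pointwise}, this gives $E\le Aw+Nq$ on $\Omega$.

(b) Choose $b$ such that $|\Phi_x(x,s)+sf_x(x,s)|\le bs$ on
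$\overline\Omega\times[\varepsilon,\sigma]$. The gradient of $w$ vanishes almost
everywhere off the layer $[0<w<1]$, and $\varepsilon<u<\sigma$ on this layer.
There, by the definition of $J$ and by~\eqref{eq:uq},
\[
\kappa|\nabla w|=|\nabla\Phi|\le|J|+bu\le\frac{|J|^2}u+(1+b)u
\le\Big(1+\frac{1+b}{c^2}\Big)q .
\]

(c) Since $w=0$ on $[\sigma<u<M]$, inequality~\eqref{eq:uq} gives
$u\le M\one_{[w=0]}+c^{-2}q$ on $\Omega$.

None of the constants depends on $u$. As $\int_\Omega q\cd x=\production(u)$ and
$\int_\Omega\rho\cd x=\|u\|_{L^1(\Omega)}$, Lemma~\ref{lem:key}
yields~\eqref{eq:eep}.
\end{proof}

\begin{remark}
A lower bound on the mass does not by itself imply the hypothesis on $U$ in
Theorem~\ref{th:general}. For $f=(1-u)/(1+u)$ we have $E\le1+u$, so smooth
positive functions of unit mass concentrating at a point have bounded entropy
and tend to zero in measure. The deduction of Theorem~1.8 from Theorem~2.9 in
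\cite[Section~3.3]{KV} uses this implication, and so needs an additional
argument for such~$f$. The choice $\rho=u$ above avoids the issue.
\end{remark}

\subsection{Weak solutions}

The last step is the usual Gr\"onwall argument, as in~\cite{KV}.

\begin{proof}[Proof of Theorem~\ref{th:conv}]
For almost every $t$, the function $u(t)$ is admissible and has mass at
least~$\mu$. Hence $\production(u(t))\ge\gamma\entropy(u(t))$ by
Theorem~\ref{th:eep}. Using $\chi(t)\mathrm e^{\gamma t}$ as the test function
in~\eqref{eq:edi}, we obtain
\[
\int_0^\infty\chi'(t)\,\mathrm e^{\gamma t}\entropy(u(t))\cd t\ge0
\qquad(0\le\chi\in C_c^\infty(0,\infty)).
\]
Thus $\mathrm e^{\gamma t}\entropy(u(t))$ agrees almost everywhere with a
nonincreasing function. By~\eqref{eq:bounds}, the limit of that function as
$t\to+0$ is at most $\entropy(u^0)$.
\end{proof}

\end{document}
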